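\documentclass[reqno,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Fixed points in operator balls via arithmetic means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\bigskip

\noindent{\bf Abstract.} We give a short elementary proof of the theorem of Ostrovskii, Shulman and Turowska that a group of isometries of the operator ball with a bounded orbit has a fixed point. The proof rests on the variance identity in Hilbert space and a dimension count. It applies to every left reversible semigroup of nonexpansive maps, so it also proves their theorem on commuting maps, for families of any cardinality.

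\section{Introduction}

The aim of this paper is to simplify the proof of the fixed point theorems of Ostrovskii, Shulman and Turowska \cite{OST2}. Let $K$ and $H$ be real or complex Hilbert spaces with $\dim K<\infty$, and let $\B$ be the open unit ball of $L(K,H)$ with its invariant metric $\rho$. The main result of \cite{OST2}, Theorem 3.10, says that a group of $\rho$-isometries of $\B$ fixes a point as soon as one of its orbits is separated from the boundary. Theorem 4.3 of the same paper is the analogous result for finitely many commuting $\rho$-nonexpansive maps. Both are special cases of Theorem \ref{main} below, and neither requires $H$ to be separable.

The proof in \cite{OST2} goes through normal structure. It constructs metric midpoints, uses them to produce a diametral net, and rules out such a net by a computation with weak limits of M\"obius transforms. Zorn's lemma then gives a minimal invariant set, which is shown to be a point by separate arguments for groups, for one map, and for commuting maps. We need none of these steps.

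Our tool is the ordinary arithmetic mean of operators. The condition $\rho(A,X)\le t$ is a convex quadratic inequality in $X$ (Lemma \ref{quadratic}). When several such inequalities are averaged, their variance gives a strict gain (Lemma \ref{mean}). This gain forces the operators in the asymptotic center of an invariant convex set $F$ to agree on a larger subspace of $K$ than the operators in $F$ do, unless $F$ is a point. Since $K$ is finite-dimensional, a fixed point results. Besides the fact that $\rho$ is a metric, the proof quotes only the weak compactness of bounded closed convex sets in a Hilbert space.

Asymptotic centers were introduced by Edelstein \cite{Ede}. Lim \cite{Lim1,Lim2} applied them to commuting families and left reversible semigroups, and Section \ref{S:metric} consists of standard facts from this theory. For $\dim K=1$ our argument reduces to the uniqueness of asymptotic centers in the Hilbert ball; see \cite{GSS,GR}. The convexity of $\rho$-balls is known \cite{KS}. It is used in \cite[Lemma 4.1]{OST2}, following an idea of Kirk \cite{Kir}, to find a first invariant set, and we find ours in the same way. The ingredients that appear to be new are Lemma \ref{mean} and the dimension count.

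For biholomorphic automorphisms and separable $H$, the theorem was first proved in \cite{OST1}. That proof and the later refinement in \cite{KST} also rely on normal structure. For groups of fractional-linear maps one can instead give $\B$ a second, Riemannian, metric, show that it is complete and CAT(0) (see \cite[Corollary 2.5]{Duc} for separable $H$), and apply the Bruhat--Tits theorem. This route requires the curvature theory of symmetric spaces, and it does not apply directly to maps that are only known to be isometric or nonexpansive for $\rho$. Finally, the extension to infinite commuting families can also be obtained by combining \cite{OST2} with a theorem of Khamsi \cite[Theorem 8]{Kha}. Here it requires no further argument.

\section{Metric geometry: the asymptotic radius}\label{S:metric}

Let $(\X,d)$ be a metric space and let $G$ be a non-empty semigroup of {\it nonexpansive} maps of $\X$, that is, $d(g(x),g(y))\le d(x,y)$ for $g\in G$ and $x,y\in\X$. A set $S$ is {\it invariant} if $g(S)\subset S$ for all $g\in G$. Every orbit $G(x)=\{g(x):g\in G\}$ is invariant.

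We assume that $G$ is {\it left reversible}: $gG\cap hG\ne\emptyset$ for all $g,h\in G$. Groups have this property because $gG=G$, and commutative semigroups have it because $gh=hg$.

\begin{definition}
The {\it asymptotic radius} of a non-empty bounded invariant set $S$ at a point $x\in\X$ is
$$r_S(x)=\inf_{g\in G}\ \sup_{a\in g(S)}d(a,x).$$
\end{definition}

For a group of bijective isometries we have $g(S)=S$, so this is simply $\sup_{a\in S}d(a,x)$.

\begin{lemma}\label{radius}
{\rm (i)} If $r_S(x_i)<t$ for $i=1,\dots,n$, then there is $g\in G$ such that $d(a,x_i)\le t$ for all $a\in g(S)$ and all $i$.

{\rm (ii)} $|r_S(x)-r_S(y)|\le d(x,y)\le r_S(x)+r_S(y)$ for all $x,y\in\X$.

{\rm (iii)} $r_S(h(x))\le r_S(x)$ for all $h\in G$ and $x\in\X$.
\end{lemma}

\begin{proof}
If $f\in gG\cap hG$, then $f(S)\subset g(S)\cap h(S)$. Hence any finite intersection of sets of the form $g(S)$ contains another such set. This gives (i). Together with the triangle inequality it also gives (ii). For (iii), observe that
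$$r_S(h(x))\le\sup_{a\in g(S)}d(h(a),h(x))\le\sup_{a\in g(S)}d(a,x)$$
for every $g\in G$.
\end{proof}

\section{Fixed points for groups and commuting maps on the operator ball}

From now on $K$ and $H$ are Hilbert spaces, both real or both complex, $\dim K=k<\infty$, and $\B=\{X\in L(K,H):\|X\|<1\}$. Convexity always has its usual linear meaning.

\subsection{The invariant distance and its balls}

For $A,X\in\B$ put $T_A=(1-AA^*)^{-1/2}$ and $R_A=(1-A^*A)^{-1/2}$, and define
\begin{equation}\label{rho}
M_{-A}(X)=T_A(X-A)(1-A^*X)^{-1}R_A^{-1},\qquad
\rho(A,X)=\tanh^{-1}\|M_{-A}(X)\|.
\end{equation}
For complex scalars it is classical that $\rho$ is the Carath\'eodory metric of $\B$, so that holomorphic self-maps of $\B$ are $\rho$-nonexpansive \cite{Har,FV}. For real scalars $\rho$ is the restriction of this metric from the ball of the complexified spaces.

Two facts are immediate from \eqref{rho}. First, $\rho(A,X)\to0$ when $X\to A$ in norm. Second, $\rho(0,X)=\tanh^{-1}\|X\|$. Thus a set $F\subset\B$ is $\rho$-bounded exactly when it is {\it separated from the boundary}, that is, when $\sup_{X\in F}\|X\|<1$.

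\begin{lemma}\label{quadratic}
Let $A,X\in\B$ and $t\ge0$. Then $\rho(A,X)\le t$ if and only if
\begin{equation}\label{ball}
\|T_A(X-A)v\|^2\le(\sinh t)^2\,\bigl(\|v\|^2-\|Xv\|^2\bigr)\quad\text{for all }v\in K.
\end{equation}
In particular, closed $\rho$-balls are convex.
\end{lemma}

\begin{proof}
We have $T_A^2A=AR_A^2$, and hence $R_A^2-A^*T_A^2A=1$ and $T_A^2-AR_A^2A^*=1$. Multiplying out and using these three relations, we get Hua's identity
$$(1-X^*A)R_A^2(1-A^*X)-(X-A)^*T_A^2(X-A)=1-X^*X.$$
So the vectors $u=T_A(X-A)v$ and $w=R_A(1-A^*X)v$ satisfy
$$\|w\|^2-\|u\|^2=\|v\|^2-\|Xv\|^2.$$
Moreover $u=M_{-A}(X)w$, and $v\mapsto w$ is a bijection of $K$. Therefore $\rho(A,X)\le t$ means that $\|u\|^2\le(\tanh t)^2\|w\|^2$ for all $v$. This is equivalent to $\|u\|^2\le(\sinh t)^2(\|w\|^2-\|u\|^2)$, which is \eqref{ball}. The last assertion holds because the left side of \eqref{ball} is convex in $X$ and the right side is concave.
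\end{proof}

\subsection{Arithmetic means}

For a non-empty set $F\subset\B$ let
$$N(F)=\{v\in K: Xv=Yv\text{ for all }X,Y\in F\}.$$
This is a subspace of $K$, and $C\subset F$ implies $N(C)\supset N(F)$.

\begin{lemma}\label{mean}
Let $F\subset\B$ be $\rho$-bounded, and let $C$ be a non-empty subset of $F$ with $N(C)=N(F)$. Then there are $B_1,\dots,B_n\in C$ and $\theta\in(0,1)$ such that $Z=\frac1n\sum_iB_i$ satisfies
\begin{equation}\label{gain}
\sinh\rho(A,Z)\le\theta\,\max_i\,\sinh\rho(A,B_i)\quad\text{for all }A\in F.
\end{equation}
\end{lemma}

\begin{proof}
Write $N=N(C)=N(F)$. Since $\dim K<\infty$, there are $B_1,\dots,B_n\in C$ with $N(\{B_1,\dots,B_n\})=N$. The non-negative quadratic form $\frac1n\sum_i\|(B_i-Z)v\|^2$ on $K$ vanishes exactly on $N$, so it dominates a positive multiple of $\dist(v,N)^2$. The operators $T_A(Z-A)$, $A\in F$, vanish on $N$, and they are uniformly bounded because $F$ is separated from the boundary. Hence there is $\varepsilon>0$ such that
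\begin{equation}\label{dominate}
\varepsilon\|T_A(Z-A)v\|^2\le\frac1n\sum_i\|(B_i-Z)v\|^2\quad\text{for all }A\in F,\ v\in K.
\end{equation}

Fix $A\in F$ and let $s=\max_i\sinh\rho(A,B_i)$. Recall the variance identity: vectors $y_1,\dots,y_n\in H$ with mean $y$ satisfy $\frac1n\sum_i\|y_i\|^2=\|y\|^2+\frac1n\sum_i\|y_i-y\|^2$. We use, in turn, \eqref{dominate} together with $T_A\ge1$, the variance identity, Lemma \ref{quadratic}, and the convexity of $\|\cdot\|^2$:
\begin{align*}
(1+\varepsilon)\|T_A(Z-A)v\|^2
&\le\|T_A(Z-A)v\|^2+\frac1n\sum_i\|T_A(B_i-Z)v\|^2\\
&=\frac1n\sum_i\|T_A(B_i-A)v\|^2\\
&\le s^2\Bigl(\|v\|^2-\frac1n\sum_i\|B_iv\|^2\Bigr)\\
&\le s^2\bigl(\|v\|^2-\|Zv\|^2\bigr).
\end{align*}
By Lemma \ref{quadratic}, this is \eqref{gain} with $\theta=(1+\varepsilon)^{-1/2}$.
\end{proof}

\subsection{The fixed point theorem}

\begin{theorem}\label{main}
Let $\dim K<\infty$, and let $G$ be a left reversible semigroup of $\rho$-nonexpansive maps of $\B$. If some orbit of $G$ is separated from the boundary, then the maps in $G$ have a common fixed point in $\B$.
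\end{theorem}

\begin{proof}
Let $\M$ be the family of all non-empty invariant subsets of $\B$ that are $\rho$-bounded, convex and norm-closed. Its members are weakly compact, because $L(K,H)$ is isomorphic to the Hilbert space $H^k$.

If $S$ is a non-empty $\rho$-bounded invariant set, then every non-empty level set $\{X\in\B:r_S(X)\le t\}$ belongs to $\M$. Indeed, it is invariant by Lemma \ref{radius}(iii), and it is $\rho$-bounded and norm-closed by Lemma \ref{radius}(ii). If it contains $X$ and $Y$, and $t'>t$, then Lemma \ref{radius}(i) and the convexity of balls give $r_S\le t'$ on the segment $[X,Y]$. So it is convex. Taking for $S$ the given orbit, we see that $\M\ne\emptyset$.

Choose $F\in\M$ with $\dim N(F)$ as large as possible. Put $m=\inf_{X\in F}r_F(X)$ and consider the {\it asymptotic center}
$$C=\{X\in F:r_F(X)=m\}=\bigcap_{t>m}\{X\in F:r_F(X)\le t\}.$$
The sets on the right are nested members of $\M$. By weak compactness $C\ne\emptyset$, so $C\in\M$. Since $N(C)\supset N(F)$, the choice of $F$ gives $N(C)=N(F)$.

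Take $B_1,\dots,B_n\in C$, their mean $Z\in F$, and $\theta<1$ from Lemma \ref{mean}. Let $t>m$. By Lemma \ref{radius}(i) there is $g\in G$ with $\rho(A,B_i)\le t$ for all $A\in g(F)$ and all $i$. As $g(F)\subset F$, inequality \eqref{gain} yields
$$\sinh m\le\sinh r_F(Z)\le\theta\sinh t.$$
Letting $t\to m$, we get $m=0$. By Lemma \ref{radius}(ii), $C$ consists of one point. This point is fixed because $C$ is invariant.
\end{proof}

Groups are left reversible, so we have proved the main theorem of \cite{OST2}.

\begin{corollary}\label{groups}
Every group of isometries of $(\B,\rho)$ with an orbit separated from the boundary has a fixed point in $\B$. For complex scalars this applies in particular to groups of biholomorphic automorphisms.
\end{corollary}

A commuting family generates a commutative semigroup with the same invariant sets, and a fixed point is itself a bounded invariant set. This gives the second theorem of \cite{OST2}, without the finiteness assumption.

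\begin{corollary}\label{commuting}
An arbitrary commuting family of $\rho$-nonexpansive maps of $\B$ has a common fixed point if and only if it has a non-empty invariant set separated from the boundary. For complex scalars this applies in particular to commuting holomorphic self-maps of $\B$.
\end{corollary}

\begin{remark}
The proof also locates a fixed point. Start with any $F_0\in\M$ and let $F_{j+1}$ be the asymptotic center of $F_j$. If $N(F_{j+1})=N(F_j)$, then we have shown that $F_{j+1}$ is a point, so both subspaces equal $K$. Thus $\dim N(F_j)$ increases at each step until it reaches $k$, and $F_k$ is a single fixed point.
\end{remark}

\section{Operator-theoretic applications}

For completeness we derive the applications given in \cite{OST1,OST2}. The reduction is the one used there, except that we read off the invariance of $\rho$ from Lemma \ref{quadratic}.

Equip $\cH=H\oplus K$ with the form $[h\oplus v,h'\oplus v']=(h,h')-(v,v')$. A bounded invertible operator that preserves this form is called {\it $J$-unitary}. A subspace is {\it positive} or {\it negative} if $[x,x]$ has that sign on all its non-zero vectors. A {\it dual pair} consists of a positive and a negative subspace whose sum is $\cH$.

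\begin{corollary}
Every bounded group $\Gamma$ of $J$-unitary operators on $\cH$ has an invariant dual pair and is similar to a group of unitary (in the real case, orthogonal) operators. Consequently, every bounded group representation that preserves $[\cdot,\cdot]$ is unitarizable (orthogonalizable).
\end{corollary}

\begin{proof}
A negative subspace meets $H$ trivially. So the negative subspaces of dimension $k$ are exactly the graphs $L_A=\{Aw\oplus w:w\in K\}$ with $A\in\B$. Each $U\in\Gamma$ permutes them, and the rule $UL_A=L_{\varphi_U(A)}$ defines an action of $\Gamma$ on $\B$.

The $[\cdot,\cdot]$-orthogonal complement of $L_A$ is the positive subspace $P_A=\{h\oplus A^*h:h\in H\}$. Every $x=y\oplus v$ splits uniquely as $x_++x_-$ with $x_+=h\oplus A^*h\in P_A$ and $x_-=Aw\oplus w\in L_A$. Namely, $h=T_A^2(y-Av)$ and $w=v-A^*h$. In particular $[x_+,x_+]=\|T_A(y-Av)\|^2$, so \eqref{ball} says that
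$$[x_+,x_+]\le-(\sinh t)^2\,[x,x]\quad\text{for all }x\in L_X.$$
This condition involves only $L_A$, $L_X$ and the form. Hence each $\varphi_U$ is a $\rho$-isometry.

Let $c=\sup_{U\in\Gamma}\|U\|$ and $X=\varphi_U(0)$. For $v\in K$ we have $Xv\oplus v=U(0\oplus z)$ with some $z\in K$, whence $\|v\|^2-\|Xv\|^2=\|z\|^2\ge c^{-2}\|v\|^2$. Thus $\|X\|^2\le1-c^{-2}$, and the orbit of $0$ is separated from the boundary.

By Corollary \ref{groups} the action has a fixed point $A$, and then $(P_A,L_A)$ is an invariant dual pair. The quadratic form
$$[x_+,x_+]-[x_-,x_-]=((1-AA^*)h,h)+((1-A^*A)w,w)$$
is $\Gamma$-invariant. It is equivalent to $\|x\|^2$, since $x\mapsto h\oplus w$ is an isomorphism of $\cH$. So it equals $\|Vx\|^2$ for a positive invertible operator $V$, and all the operators $VUV^{-1}$, $U\in\Gamma$, are unitary (orthogonal).
\end{proof}

\end{document}
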